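\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Sn}{{\mathcal S}}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\Vir}{{\rm Vir}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{Tmain}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Note}

\begin{document}

\title[Unitary VOAs of class $\Sn^{5\mu+1}$]{Unitary vertex operator algebras of class $\Sn^{5\mu+1}$ with minimal conformal weight $\mu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B69; Secondary 17B68}
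\keywords{Vertex operator algebra, Casimir element, conformal design, Whittaker functional}

\begin{abstract}
We bound the symmetry of a vertex operator algebra linearly in its minimal conformal weight $\mu$, for all $\mu$ and independently of the central charge.
We prove that a unitary vertex operator algebra of class $\Sn^{5\mu+1}$ is a simple current extension of a Virasoro minimal model, is the lattice algebra of type $A_1$ or $E_8$, or has the central charge $24$ and the Griess algebra dimension $196884$ of the moonshine module.
If the central charge exceeds one, class $\Sn^{4\mu+2}$ already excludes all modules of positive lowest weight.
Without unitarity, class $\Sn^{8\mu}$ forces $\mu$ to be a degenerate weight of the Virasoro algebra.
\end{abstract}
\maketitle

\section*{Introduction}
Matsuo \cite{Ma} measured the symmetry of a vertex operator algebra (VOA) $V$ by comparing its invariants with the subVOA $V_\omega$ generated by the conformal vector: $V$ is of class $\Sn^n$ if every vector of weight at most $n$ fixed by $\Aut V$ lies in $V_\omega$.
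The condition is empty below the minimal conformal weight $\mu$, which is the first weight where $V$ differs from $V_\omega$, so $n$ has to be compared with $\mu$.
The lattice VOA $V_{E_8}$ has $\mu=1$ and is of class $\Sn^7$.
The moonshine VOA $V^\natural$ has $\mu=2$ and is of class $\Sn^{11}$.
It is natural to ask whether larger values of $\mu$ produce VOAs which are still more symmetric.

\medskip

The question has been studied for one value of $\mu$ at a time.
For $\mu=1$, Maruoka, Matsuo and Shimakura \cite{MMS}, following Tuite \cite{T}, showed that class $\Sn^4$ singles out Deligne's exceptional Lie algebras at level one, and class $\Sn^6$ leaves only $A_1$ and $E_8$ (\cite{Ho,T}).
For $\mu=2$, class $\Sn^8$ leads to $c=24$ and $\dim V^2=196884$ (\cite{Ma,Ho}).
For larger $\mu$, Tuite and Van \cite{T,TV} derived from class $\Sn^{2\mu+2}$ a modular differential equation and a formula for $\dim V^\mu$, and worked these out for small values of $\mu$.
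Such computations invert the Gram matrices of $V_\omega$ up to weight $2\mu+2$.
To our knowledge they have not led to any bound on $n$ that is valid for all $\mu$.

\medskip

In this article we prove such a bound, and determine the cases in which it fails.
No rationality or $C_2$-cofiniteness is assumed.

\begin{mainthm}
Let $V\neq V_\omega$ be a simple unitary VOA of central charge $c$ and minimal conformal weight $\mu$.
If $V$ is of class $\Sn^{5\mu+1}$, then one of the following holds:
\begin{enumerate}[{\rm (1)}]
\item $c=1-\frac{6}{m(m+1)}$ with $m\ge5$, $m\equiv1,2\pmod4$, and $V$ is the simple current extension $L(c,0)\oplus L\bigl(c,\frac{(m-1)(m-2)}{4}\bigr)$;
\item $V\cong V_{A_1}$ or $V\cong V_{E_8}$;
\item $\mu=2$, $c=24$ and $\dim V^2=196884$.
\end{enumerate}
Conversely, the VOAs in {\rm (1)} and {\rm (2)} and the moonshine VOA are of class $\Sn^{5\mu+1}$.
\end{mainthm}

The new content is the exclusion of all $\mu\ge3$ when $c\ge1$.
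For this it suffices that $V^\mu$ be a conformal $(5\mu+1)$-design in the sense of H\"ohn \cite{Ho}.
The result is therefore a counterpart, for VOAs, of the absolute bound for spherical designs \cite{DGS} and of the non-existence of tight designs of large strength \cite{BD}.
We prove two further bounds on the way.
A unitary VOA of class $\Sn^{4\mu+2}$ with $c>1$ has no module of positive lowest weight (Theorem \ref{Thol}).
Without unitarity, class $\Sn^{8\mu}$ forces the Verma module of weight $\mu$ to be reducible at a level at most $4\mu+1$ (Theorem \ref{Tgen}).
We do not claim that $5\mu+1$ is optimal for $\mu\ge3$, and we do not prove that the VOAs in (3) are isomorphic to $V^\natural$.

As in \cite{Ma,T}, we use the Casimir elements and the rational correlation functions which they control.
We avoid the Gram matrices by evaluating these functions on a Whittaker functional of the Virasoro algebra (cf.\ \cite{OW,Ga}).
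A vector of weight $n$ in $V_\omega$ involves at most $n/2$ Virasoro operators.
Hence a suitable component of the correlation function vanishes on the diagonal to an order which grows twice as fast as its degree.
Its first non-vanishing coefficient is then shown to be positive by a moment inequality, in the spirit of \cite{Na}.

\medskip

We fix notation in \S 1 and introduce the Casimir elements in \S 2.
In \S 3 we study the correlation functions and prove the bound which needs no unitarity.
The positivity statement and its consequence for modules are in \S 4.
In \S 5 we derive constraints on $c$ and $\mu$, and in \S 6 we complete the classification.
Appendix A contains the proof of a lemma on primary vectors.

\section{Preliminary}

Throughout, $V=\bigoplus_{i\ge0}V^i$ is a VOA over $\C$ of central charge $c$, with $V^0=\C\1$ and with a non-degenerate invariant bilinear form (\cite{FHL}).
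For homogeneous $a$ we write
\[
Y(a,z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}=\sum_{n\in\Z}a(n)z^{-n-{\rm wt}\,a},\qquad o(a)=a(0),
\]
and $Y(\omega,z)=\sum_nL(n)z^{-n-2}$.
A vector is \emph{primary} if it is homogeneous and annihilated by all $L(n)$ with $n>0$.

We assume that $V_\omega$ is simple and that $V\neq V_\omega$.
Then the form is non-degenerate on $V_\omega$, and $V=V_\omega\oplus V_\omega^\perp$ as a module for the Virasoro algebra $\Vir$.
The \emph{minimal conformal weight} $\mu$ is the lowest weight of $V_\omega^\perp$.
Set
\[
P=V^\mu\cap V_\omega^\perp,\qquad d=\dim P.
\]
All vectors of $P$ are primary.
The formula $a_{(2\mu-1)}b=(a,b)\1$ defines a non-degenerate symmetric bilinear form on $P$, and we fix an orthonormal basis $x_1,\dots,x_d$.

Modules for $V$ have finite-dimensional weight spaces, with weights bounded below, and $W'$ denotes the contragredient of $W$.
For $a,b\in V$, $\psi\in W$ and $\xi\in W'$, the series
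\begin{equation}\label{Edual}
\begin{gathered}
\xi(Y(a,z)Y(b,w)\psi),\qquad \xi(Y(b,w)Y(a,z)\psi),\\
\xi(Y(Y(a,z-w)b,w)\psi)
\end{gathered}
\end{equation}
are expansions of a single rational function, whose poles lie on $z=0$, $w=0$ and $z=w$ (\cite{FHL}).

Let $M(c,h)$ be the Verma module and $L(c,h)$ its irreducible quotient.
We use the following standard facts (see \cite{KR}).
Write $c=13-6t-6t^{-1}$ and $h_{r,s}=((rt-s)^2-(t-1)^2)/4t$.
\begin{enumerate}[{\rm (V1)}]
\item The contravariant form on $M(c,h)$ is non-degenerate at all levels up to $k$, unless $h=h_{r,s}$ for positive integers $r,s$ with $rs\le k$.
\item $M(c,h)$ is irreducible if $c>1$ and $h>0$, and also if $c=1$ and $4h$ is not the square of an integer.
\item If $c\ge1$, then the monomials $L(-n_1)\cdots L(-n_s)\1$ with $n_1\ge\dots\ge n_s\ge2$ form a basis of $L(c,0)$.
For $c\ge1$ and $h\ge0$, the graded dimension of $L(c,h)$ is $q^hf(q)/\prod_{i\ge1}(1-q^i)$ for a polynomial $f$.
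\end{enumerate}

For \emph{unitary} VOAs we follow \cite{DL1,CKLW}.
A simple unitary VOA other than $V_\omega$ satisfies the assumptions above.
We denote its scalar product by $\langle\ ,\ \rangle$, taken antilinear in the first variable.
Then $L(n)^*=L(-n)$, and $V$ is an orthogonal sum of irreducible $\Vir$-modules.
In the unitary case we choose the basis of $P$ so that $x_i(n)^*=x_i(-n)$; it is then orthonormal for $\langle\ ,\ \rangle$ as well.

\section{Casimir elements of the minimal conformal weight space}
In this section we extend to an arbitrary $\mu$ the elementary properties of Casimir elements used in \cite{Ma,T,MMS}.

\begin{defn}(\cite{Ma,T})
The VOA $V$ is \emph{of class $\Sn^n$} if $(V^{\Aut V})^i=V_\omega^i$ for all $i\le n$.
The \emph{$n$-th Casimir element} is
\[
\kappa_n=\sum_{i=1}^d(x_i)_{(2\mu-1-n)}x_i\in V^n.
\]
\end{defn}

\begin{lem}\label{Llambda}
There are unique vectors $\lambda_n\in V_\omega^n$ such that $\lambda_0=\1$ and
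\begin{equation}\label{Erec}
L(m)\lambda_n=\bigl(m(\mu-1)+n-\mu\bigr)\lambda_{n-m}\qquad(m\ge1).
\end{equation}
For $a,b\in P$, the projection of $a_{(2\mu-1-n)}b$ to $V_\omega$ is $(a,b)\lambda_n$.
If $n$ is odd, then
\begin{equation}\label{Eodd}
2\lambda_n=\sum_{i\ge1}\frac{(-1)^{i-1}}{i!}L(-1)^i\lambda_{n-i}.
\end{equation}
Both \eqref{Erec} and \eqref{Eodd} also hold with $\kappa$ in place of $\lambda$.
\end{lem}
\begin{proof}
Since $a$ is primary, $[L(m),a_{(p)}]=((m+1)(\mu-1)-p)a_{(p+m)}$.
Hence the vectors $a_{(2\mu-1-n)}b$ satisfy \eqref{Erec}, and so do their projections to $V_\omega$.
As $V_\omega$ has no primary vector of positive weight, a solution of \eqref{Erec} in $V_\omega$ is determined by its term of weight zero.
Finally, \eqref{Eodd} is the skew symmetry $Y(x_i,z)x_i=e^{zL(-1)}Y(x_i,-z)x_i$.
\end{proof}

\begin{lem}\label{Lclass}
\begin{enumerate}[{\rm (1)}]
\item If $V$ is of class $\Sn^n$, then $\kappa_n\in V_\omega$.
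\item If $\kappa_n\in V_\omega$, then $\kappa_i=d\lambda_i$ for $i\le n$, and also for $i=n+1$ when $n$ is even.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\Aut V$ preserves $P$ and its form, so it fixes $\kappa_n$.
Assertion (2) follows from $L(1)\kappa_i=(i-1)\kappa_{i-1}$ and \eqref{Eodd}.
\end{proof}

Suppose that $c\ge1$.
Using the basis in (V3), let $\ep:V_\omega\to\C$ be the linear functional which is $1$ on each $L(-2)^j\1$ and $0$ on the other monomials.
It satisfies
\begin{equation}\label{Eep}
\ep(L(-2)v)=\ep(v),\qquad \ep(L(-n)v)=0\quad(n=1\text{ or }n\ge3).
\end{equation}
The real numbers
\[
b_j=j!\,\ep(\lambda_{2j})
\]
depend only on $c$ and $\mu$.
We need the explicit values only for $j=0,1$, namely $b_0=1$ and $b_1=2\mu/c$.

Suppose next that $V$ is unitary.
For $v\in V^n$, skew symmetry and $L(1)x_i=0$ give $\langle x_i,Y(v,z)x_i\rangle=\langle x_i,Y(x_i,-z)v\rangle$.
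Therefore
\begin{equation}\label{Ethree}
\langle x_i,o(v)x_i\rangle=(-1)^n\langle (x_i)_{(2\mu-1-n)}x_i,v\rangle .
\end{equation}
Recall from \cite{Ho} that $V^\mu$ is a \emph{conformal $n$-design} if $\Tr_{V^\mu}o(v)=0$ for all $v\in V_\omega^\perp$ of weight at most $n$.

\begin{lem}\label{Ldesign}
If $V$ is unitary and $V^\mu$ is a conformal $n$-design, then $\kappa_n\in V_\omega$.
\end{lem}
\begin{proof}
Let $v=\kappa_n-d\lambda_n\in V_\omega^\perp$.
The operator $o(v)$ maps $V_\omega$ into $V_\omega^\perp$, so \eqref{Ethree} gives
$0=\Tr_{V^\mu}o(v)=(-1)^n\langle\kappa_n,v\rangle=(-1)^n\|v\|^2$.
\end{proof}

\section{Correlation functions with a Whittaker functional}
Let $W$ be a $V$-module, and let $\psi\in W$ and $\psi'\in W'$ be primary vectors of weight $h$ with $\psi'(\psi)=1$.
Two cases will occur: $W=V$ with $\psi=x_1$, and $\psi$ a vector of lowest weight in $W$.

Fix $k\ge0$, and assume that the contravariant form on $M(c,h)$ is non-degenerate at all levels up to $k$.
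Put $M=U(\Vir)\psi$, and let $M^\circ\subset W$ be the annihilator of $U(\Vir)\psi'$.
Both are $\Vir$-submodules.
In the weights $h,h+1,\dots,h+k$, the module $M$ agrees with $M(c,h)$ and $W=M\oplus M^\circ$.

Let $\alpha,\beta$ be indeterminates.
We work in $\C[\alpha,\beta]$ modulo the monomials $\alpha^a\beta^j$ with $a+2j>k$.
The assignment $L(-1)\mapsto\alpha$, $L(-2)\mapsto\beta$, $L(-n)\mapsto0$ $(n\ge3)$ is a character of the Lie algebra spanned by the $L(-n)$, $n\ge1$.
Hence there is a linear map $\Xi$ on $W$, vanishing on $M^\circ$ and on the weights above $h+k$, such that $\Xi(\psi)=1$ and
\begin{equation}\label{EXi}
\begin{gathered}
\Xi(L(-1)u)=\alpha\,\Xi(u),\qquad \Xi(L(-2)u)=\beta\,\Xi(u),\\
\Xi(L(-n)u)=0\qquad(n\ge3)
\end{gathered}
\end{equation}
for all $u\in W$.
We call $\Xi$ the \emph{Whittaker functional}.
The coefficient of $\alpha^a\beta^j$ in $\Xi$ is a linear functional on the weight space $W^{h+a+2j}$.

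\begin{lem}\label{LPBW}
Let $v=L(-n_1)\cdots L(-n_s)\1$ with $n_1\ge\dots\ge n_s\ge2$, and let $e$ be the number of $n_i$ equal to $2$.
\begin{enumerate}[{\rm (1)}]
\item $\Xi(Y(v,z)\psi)$ has total degree at most $s$ in $\alpha$ and $\beta$.
If $e=s$, its part of degree $s$ is $(\beta+\alpha/z)^s$.
\item The coefficient of $\beta^j$ in $\Xi(Y(v,z)\psi)$ is zero for $j>e$.
For $j\le e$ it is $\binom ej\,\Xi(Y(v',z)\psi)|_{\beta=0}$, where $v'$ is obtained from $v$ by deleting $j$ factors $L(-2)$.
\item $\psi'(o(v)\psi)$ is the value at $h$ of a polynomial of degree at most $s$ which depends only on $v$.
If $e=s$, this polynomial is monic of degree $s$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $Y(\omega,z)=T_+(z)+T_-(z)$, where $T_+$ contains the $L(m)$ with $m\le-2$ and $T_-$ those with $m\ge-1$.
For $n\ge2$ we have
\[
(n-2)!\,Y(L(-n)u,z)=T_+^{(n-2)}(z)Y(u,z)+Y(u,z)T_-^{(n-2)}(z).
\]
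So $Y(v,z)$ is a sum of $2^s$ products, each having some derivatives of $T_+$ on the left and derivatives of $T_-$ on the right.
By \eqref{EXi}, a factor $T_+(z)$ contributes $\beta$, and a proper derivative of $T_+(z)$ contributes $0$.
The factors on the right preserve $\C[L(-1)]\psi$, so they contribute a polynomial in $\alpha$ alone.
This proves (2).

In these factors, $L(-1)$ raises the degree in $\alpha$ by one.
For $m\ge0$, the operator $L(m)$ sends $L(-1)^i\psi$ to a multiple of $L(-1)^{i-m}\psi$, with a coefficient of degree at most one in $h$.
This gives both degree bounds.
If $e=s$, the top degree in $\alpha$ is reached only by choosing $L(-1)z^{-1}$ in every factor $T_-(z)$.
The top degree in $h$ is reached only by $L(0)^s$.
\end{proof}

For $0\le j\le K$ with $K+j\le k$, let $\Phi_{K,j}(z,w)$ be $(K-j)!\,j!$ times the coefficient of $\alpha^{K-j}\beta^j$ in
\[
\sum_{i=1}^d\Xi\bigl(Y(x_i,z)Y(x_i,w)\psi\bigr).
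\]
By \eqref{Edual}, it is a symmetric rational function, homogeneous of degree $K+j-2\mu$.

\begin{prop}\label{Pdiag}
Let $K\ge1$ and assume that $\kappa_{2K-2}\in V_\omega$.
If $\Phi_{K,j}$ has a pole of order at most $p$ along $w=0$, then
\[
\Phi_{K,j}(z,w)=\frac{(z-w)^{2K-2\mu}}{(zw)^{p}}\,S(z,w),
\]
where $S$ is a symmetric homogeneous polynomial of degree $2p+j-K$.
In particular $\Phi_{K,j}=0$ if $K>2p+j$.
If moreover $c\ge1$ and $\kappa_{2K}\in V_\omega$, then $S(1,1)=d\,b_K$.
\end{prop}
\begin{proof}
The expansion of $\Phi_{K,j}$ along $z=w$ is $(K-j)!\,j!$ times the coefficient of $\alpha^{K-j}\beta^j$ in
\[
\sum_{n\ge0}(z-w)^{n-2\mu}\,\Xi(Y(\kappa_n,w)\psi).
\]
For $n<2K$ we have $\kappa_n\in V_\omega$ by Lemma \ref{Lclass}, and $\kappa_n$ is a combination of monomials with fewer than $K$ factors.
By Lemma \ref{LPBW} (1), these terms contribute nothing.
By symmetry, the pole along $z=0$ also has order at most $p$.
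Thus $S$ is a polynomial, and its degree is read off from that of $\Phi_{K,j}$.

If $\kappa_{2K}=d\lambda_{2K}$, then only the monomial $L(-2)^K\1$ contributes to the term $n=2K$.
At $w=1$ its contribution is $(K-j)!\,j!\binom Kj\,d\,\ep(\lambda_{2K})=d\,b_K$.
\end{proof}

Now let $W=V$ and $\psi=x_1$.
Since $V^n=V_\omega^n$ for $n<\mu$, Lemma \ref{Llambda} and skew symmetry give
\begin{equation}\label{Ecross}
\begin{split}
\sum_{i=1}^d\Xi\bigl(&Y(x_i,z)Y(x_i,w)x_1\bigr)\\
&=e^{\alpha z}\sum_{n<\mu}w^{n-2\mu}\,\Xi(Y(\lambda_n,-z)x_1)+O(w^{-\mu}).
\end{split}
\end{equation}

\begin{thm}\label{Tgen}
Put $K=4\mu-1$ if $\mu\ge2$, and $K=5$ if $\mu=1$.
If $\kappa_{2K-2}\in V_\omega$, and in particular if $V$ is of class $\Sn^{2K-2}$, then $\mu=h_{r,s}$ for some positive integers $r,s$ with $rs\le K$.
Hence $c$ belongs to a finite set which depends only on $\mu$ and contains no real number greater than $1$.
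\end{thm}
\begin{proof}
Suppose that the first conclusion fails.
By (V1) the functional $\Xi$ is defined with $k=K$.
By \eqref{Ecross}, $\Phi_{K,0}(1,w)=w^{-2\mu}(1+O(w))$.
Proposition \ref{Pdiag} with $p=2\mu$ therefore gives a symmetric polynomial $S$ of degree $4\mu-K$ with $S(1,0)=1$.
For $\mu=1$ this degree is negative, which is absurd.

For $\mu\ge2$ the degree is $1$, so $S(1,w)=1+w$.
On the other hand $\lambda_1=0$, so \eqref{Ecross} gives
\[
S(1,w)=(1-w)^{-2(K-\mu)}(1+O(w^2))=1+(6\mu-2)w+O(w^2).
\]
This is a contradiction.
The last assertion follows from the formula for $h_{r,s}$ and (V2).
\end{proof}

\begin{note}
The degrees $8$ and $12$ which the theorem gives for $\mu=1$ and $\mu=2$ cannot be lowered, because of $V_{E_8}$ and $V^\natural$.
Degenerate weights do occur in non-unitary examples.
The triplet algebra $\mathcal W(p)$ has $\mu=2p-1=h_{3,1}$ with $t=p$, and it is of class $\Sn^n$ for every $n$ (\cite{ALM}).
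\end{note}

To go below $8\mu-4$, we use the components with $j>0$.

\begin{prop}\label{Pend}
Assume that $c\ge1$ and that $M(c,\mu)$ is irreducible.
Let $W=V$ and $\psi=x_1$.
Let $2j<\mu$, $K>j$ and $\kappa_{2K-2}\in V_\omega$, and put $a=K-j$.
Then Proposition \ref{Pdiag} applies with $p=2\mu-2j$.
The resulting polynomial $S_{K,j}$ has degree $4\mu-K-3j$, and
\begin{equation}\label{Eend}
S_{K,j}(1,w)\equiv\frac{b_j-b_{j+1}\bigl((a-\mu)w^2+(\tfrac a2-\mu)w^3\bigr)}{(1-w)^{2(K-\mu)}}
\pmod{w^{\min(4,\,\mu-2j)}}.
\end{equation}
\end{prop}
\begin{proof}
We extract the coefficient of $\beta^j$ in \eqref{Ecross}.
By Lemma \ref{LPBW} (2), only monomials with at least $j$ factors $L(-2)$ contribute.
There are none of weight less than $2j$, which gives the value of $p$.
Those of weight at most $2j+3$ are
\[
L(-2)^j\1,\qquad L(-2)^{j+1}\1,\qquad L(-3)L(-2)^j\1 .
\]
Their coefficients in $\lambda_{2j}$, $\lambda_{2j+2}$ and $\lambda_{2j+3}$ are $b_j/j!$, $b_{j+1}/(j+1)!$ and $b_{j+1}/(2\cdot j!)$, respectively.
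For the last one, note that modulo monomials with at most $j$ factors, \eqref{Eodd} gives $\lambda_{2j+3}\equiv\frac12L(-1)\lambda_{2j+2}$, while $L(-1)L(-2)^{j+1}\1\equiv(j+1)L(-3)L(-2)^j\1$.

At $\beta=0$ we have $\Xi(Y(\omega,z)x_1)=\alpha z^{-1}+\mu z^{-2}$.
At $z=-1$ this function equals $\mu-\alpha$, and its derivative equals $2\mu-\alpha$.
Hence $j!$ times the coefficient of $\beta^j$ in \eqref{Ecross}, taken at $z=1$, is
\[
w^{2j-2\mu}e^{\alpha}\Bigl(b_j+b_{j+1}\bigl((\mu-\alpha)w^2+(\mu-\tfrac\alpha2)w^3\bigr)+O(w^{\min(4,\,\mu-2j)})\Bigr).
\]
Taking $a!$ times the coefficient of $\alpha^a$ yields \eqref{Eend}.
\end{proof}

\section{Positivity of the leading coefficients}
Throughout this section, $V$ is unitary, $c\ge1$, and $M(c,\mu)$ is irreducible.
We show that $b_K>0$ for the values of $K$ that we need.

\begin{lem}\label{Lzero}
For every $k\ge1$, the numbers $b_j$ with $k/2\le j\le k$ are not all zero.
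\end{lem}
\begin{proof}
Let $v_j\in V_\omega^{2j}$ be the vector with $\langle v_j,v\rangle=\ep(v)$ for all $v\in V_\omega^{2j}$, and put $v_{-1}=0$.
By \eqref{Eep}, $L(2)v_j=v_{j-1}$, and $L(n)v_j=0$ for $n=1$ and $n\ge3$.
Moreover $\ep(v_j)=\|v_j\|^2>0$.

For homogeneous $u\in M=U(\Vir)x_1$, put $B_j(u)=\langle u,Y(v_j,1)x_1\rangle$.
By \eqref{Ethree} and Lemma \ref{Llambda}, $B_j(x_1)=b_j/j!$.
For $n\ge1$ the commutator formula reads
\begin{align*}
[L(n),Y(v_j,z)]={}&\Bigl(z^{n+1}\frac{d}{dz}+2j(n+1)z^n\Bigr)Y(v_j,z)\\
&+\binom{n+1}{3}z^{n-2}Y(v_{j-1},z).
\end{align*}
Since $\langle u,Y(v_j,z)x_1\rangle$ is a monomial in $z$, it follows that
\[
B_j(L(-n)u)\in\C B_j(u)+\binom{n+1}{3}B_{j-1}(u).
\]
The binomial coefficient vanishes for $n=1$, and a monomial of level $k$ has at most $k/2$ factors $L(-n)$ with $n\ge2$.
So if $b_j=0$ for all $k/2\le j\le k$, then $B_k$ vanishes on $M^{\mu+k}$.

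However, the coefficient of $\alpha^k$ in $\Xi$ has the form $\langle u,\ \cdot\ \rangle$ with $u\in M^{\mu+k}$.
For this $u$, Lemma \ref{LPBW} (1) gives $B_k(u)=\ep(v_k)>0$.
\end{proof}

The next lemma is proved in Appendix A.

\begin{lem}\label{Lheavy}
If $\kappa_{4\mu+2}\in V_\omega$, then $V$ contains non-zero primary vectors of arbitrarily large weight.
\end{lem}

\begin{prop}\label{Ppos}
If $K\ge2\mu+1$ and $\kappa_{2K}\in V_\omega$, then $b_K>0$.
\end{prop}
\begin{proof}
Let $\psi\in V$ be a primary unit vector of weight $h$.
By Lemma \ref{Lheavy} we may let $h$ tend to infinity, and all estimates below refer to this limit.
Put
\[
g_n=\sum_{i=1}^d\|x_i(-n)\psi\|^2\ge0,\qquad k_n=\langle\psi,o(\kappa_n)\psi\rangle .
\]
Then $g_n=0$ for $n<-h$.
For $n\le2K$, Lemma \ref{LPBW} (3) shows that $k_n$ is a polynomial in $h$ of degree at most $n/2$, and that the coefficient of $h^j$ in $k_{2j}$ is $d\,b_j/j!$.
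The commutator formula gives
\[
g_n-g_{-n}=\pi(n),\qquad \pi(n)=\sum_{l=0}^{2\mu-1}\binom{n+\mu-1}{l}k_{2\mu-1-l}.
\]
Thus $\pi$ is a polynomial in $n$ whose coefficients are $O(h^{\mu-1})$.

We now expand $(zw)^\mu\sum_i\langle\psi,Y(x_i,z)Y(x_i,w)\psi\rangle$ at $z/w=e^u$ in two ways.
By \eqref{Edual}, we obtain an equality of Laurent series in $u$:
\[
g_0+2\sum_{n>0}g_{-n}\cosh(nu)+\sum_{n>0}\pi(n)e^{-nu}
=\sum_{n\ge0}k_n\,e^{\mu u}(e^u-1)^{n-2\mu}.
\]
Here the first sum is finite.
The second sum is a rational function of $e^u$, and each of its Laurent coefficients is $O(h^{\mu-1})$.
Let $m_r$ be the $2r$-th moment of the positive measure $g_0\delta_0+2\sum_{n>0}g_{-n}\delta_n$, and put $R=K-\mu$.
Comparing the coefficients of $u^{2r}$, we get
\begin{equation}\label{Emom}
m_r=\frac{(2r)!\,d}{(\mu+r)!}\,b_{\mu+r}\,h^{\mu+r}+O(h^{\mu+r-1})\qquad(0\le r\le R).
\end{equation}
In particular $b_K\ge0$.

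Suppose that $b_K=0$.
For $1\le r\le R$, H\"older's inequality gives
\[
m_r\le m_0^{1-r/R}\,m_R^{r/R}=O(h^{\mu+r-r/R}),
\]
so $b_{\mu+r}=0$ by \eqref{Emom}.
Thus $b_{\mu+1}=\dots=b_{2\mu+1}=0$, contrary to Lemma \ref{Lzero} with $k=2\mu+1$.
\end{proof}

\begin{thm}\label{Thol}
Let $V$ be unitary with $c>1$.
Assume that $\kappa_{4\mu+2}\in V_\omega$, as is the case if $V$ is of class $\Sn^{4\mu+2}$.
Then no $V$-module has a positive real lowest weight.
In particular, if $V$ is rational and its irreducible modules are unitary, then $V$ is holomorphic.
\end{thm}
\begin{proof}
Let $\psi\neq0$ be a vector of lowest weight $h>0$ in a module $W$.
By (V2) the Whittaker functional exists for every $k$.
The series $Y(x_i,w)\psi$ has a pole of order at most $\mu$.
Apply Proposition \ref{Pdiag} with $K=2\mu+1$, $j=0$ and $p=\mu$.
It gives $S=0$ and $S(1,1)=d\,b_{2\mu+1}$, which contradicts Proposition \ref{Ppos}.

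An irreducible unitary module of lowest weight $0$ contains a non-zero vector annihilated by $L(-1)$, so it is isomorphic to $V$.
This proves the last assertion.
\end{proof}

\begin{note}
The lattice VOA $V_{E_7}$ is of class $\Sn^5$ (\cite[Proposition 5.1]{MMS}), so $4\mu+2$ is optimal for $\mu=1$.
According to the recent preprint \cite{OAI}, the irreducible modules of a unitary strongly rational VOA are always unitary.
We do not use that result.
\end{note}

\section{Constraints on $c$ and $\mu$}
In this section we combine Propositions \ref{Pdiag}, \ref{Pend} and \ref{Ppos}.
A symmetric polynomial of small degree is determined by a few of its lowest coefficients, and this overdetermines two consecutive numbers $b_j$ and $b_{j+1}$.

We need one published formula.
If $\mu=4$ and $\kappa_{10}\in V_\omega$, then by \cite[\S 4]{T} (see also \cite{TV})
\begin{equation}\label{ETuite}
d=\frac{5(2c-1)(7c+68)(5c+3)(3c+46)(11c+232)(c+10)}{2(c-67)(5c^4-1006c^3+67966c^2-1542764c-12576)}.
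\end{equation}

\begin{prop}\label{Pmain}
Let $V$ be unitary with $c\ge1$, and assume that $M(c,\mu)$ is irreducible.
If $\kappa_{5\mu+1}\in V_\omega$, then $\mu\le2$.
\end{prop}
\begin{proof}
Suppose that $\mu\ge3$, and put
\[
N=\lceil5\mu/2\rceil,\qquad j=\lceil\mu/2\rceil-2\ge0.
\]
Then $\kappa_{2N}\in V_\omega$ and $N\ge2\mu+1$, so $b_N>0$ by Proposition \ref{Ppos}.
Proposition \ref{Pend} applies to the three polynomials in Table \ref{Tab}.
For the first two of them, Proposition \ref{Pdiag} also gives $S(1,1)=d\,b_N$.
For each polynomial we write $S(1,w)=\sum_is_iw^i$, so that $s_i=s_{\deg S-i}$.

\renewcommand{\arraystretch}{1.3}
\begin{table}[ht]
\caption{Degree of $S$, and number of coefficients given by \eqref{Eend}}\label{Tab}
\begin{tabular}{|c|c|c|c|}
\hline
&$S_{N,j+1}$&$S_{N,j}$&$S_{N+1,j}$\\ \hline
$\mu$ odd&$1,\ 1$&$4,\ 3$&$3,\ 3$\\ \hline
$\mu$ even&$3,\ 2$&$6,\ 4$&$5,\ 4$\\ \hline
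\end{tabular}
\end{table}

\medskip

\noindent\emph{Case 1: $\mu$ is odd.}
From $S_{N,j+1}$ we get $d\,b_N=2b_{j+1}$, so $b_{j+1}\neq0$.
For $S_{N,j}$ we have $2(N-\mu)=3\mu+1$ and $a-\mu=\mu+2$.
Hence
\[
s_0=b_j,\qquad s_1=(3\mu+1)b_j,\qquad s_2=\binom{3\mu+2}{2}b_j-(\mu+2)b_{j+1}.
\]
The equality $2s_0+2s_1+s_2=d\,b_N=2b_{j+1}$ becomes
\begin{equation}\label{Eo1}
(3\mu+2)(3\mu+5)\,b_j=2(\mu+4)\,b_{j+1}.
\end{equation}
For $S_{N+1,j}$ we have
\[
s_1=(3\mu+3)b_j,\qquad s_2=\binom{3\mu+4}{2}b_j-(\mu+3)b_{j+1},
\]
and the equality $s_1=s_2$ becomes
\begin{equation}\label{Eo2}
3(3\mu+2)(\mu+1)\,b_j=2(\mu+3)\,b_{j+1}.
\end{equation}
Since $b_{j+1}\ne0$, equations \eqref{Eo1} and \eqref{Eo2} imply
\[
0=(3\mu+5)(\mu+3)-3(\mu+1)(\mu+4)=3-\mu .
\]
So $\mu=3$ and $j=0$.
Then \eqref{Eo2} gives $6/c=b_1=11$, contrary to $c\ge1$.

\medskip

\noindent\emph{Case 2: $\mu$ is even.}
Here $2(N-\mu)=3\mu$.
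From $S_{N,j+1}$ we get $d\,b_N=2(3\mu+1)b_{j+1}$, so again $b_{j+1}\neq0$.
For $S_{N,j}$ we have $a=2\mu+2$, and hence $s_0=b_j$, $s_1=3\mu b_j$ and
\begin{align*}
s_2&=\binom{3\mu+1}{2}b_j-(\mu+2)b_{j+1},\\
s_3&=\binom{3\mu+2}{3}b_j-\bigl(3\mu(\mu+2)+1\bigr)b_{j+1}.
\end{align*}
The equality $2s_0+2s_1+2s_2+s_3=d\,b_N$ becomes
\begin{equation}\label{Ee1}
(3\mu+1)(3\mu+2)(\mu+2)\,b_j=(6\mu^2+28\mu+14)\,b_{j+1}.
\end{equation}
For $S_{N+1,j}$ we have $a=2\mu+3$ and
\begin{align*}
s_2&=\binom{3\mu+3}{2}b_j-(\mu+3)b_{j+1},\\
s_3&=\binom{3\mu+4}{3}b_j-\bigl((3\mu+2)(\mu+3)+\tfrac32\bigr)b_{j+1}.
\end{align*}
The equality $s_2=s_3$ becomes
\begin{equation}\label{Ee2}
(3\mu+1)(3\mu+2)(\mu+1)\,b_j=(6\mu^2+20\mu+9)\,b_{j+1}.
\end{equation}
Equations \eqref{Ee1} and \eqref{Ee2} imply
\begin{align*}
0&=(\mu+1)(6\mu^2+28\mu+14)-(\mu+2)(6\mu^2+20\mu+9)\\
&=(2\mu+1)(\mu-4).
\end{align*}
So $\mu=4$ and $j=0$.
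Then \eqref{Ee2} gives $8/c=b_1=182/37$, that is, $c=148/91$.
For this value, \eqref{ETuite} gives $d=4.79\ldots$, which is not an integer.
\end{proof}

\begin{note}
The expansions can be checked on the moonshine VOA.
There $\mu=2$, and \eqref{Eend} gives $S_{5,0}(1,w)=1+6w+6w^2+w^3$.
By Proposition \ref{Pdiag}, the coefficient of $L(-2)^5\1$ in $\kappa_{10}$ is $14/5!=7/60$.
This agrees with the value computed in \cite[\S 2.2]{Ma}.
\end{note}

When $c=1$, the Verma module may be reducible.
We treat this case by comparison with $V_{A_1}$.

\begin{prop}\label{Pone}
Let $V$ be unitary with $c=1$, and let $\mu=l^2$ for a positive integer $l$.
If $\kappa_{4\mu}\in V_\omega$, then $\mu=1$.
\end{prop}
\begin{proof}
Let $F(z,w)=d^{-1}\sum_i\langle x_1,Y(x_i,z)Y(x_i,w)x_1\rangle$.
The function $(z-w)^{2\mu}(zw)^{2\mu}F$ is a homogeneous polynomial of degree $4\mu$.
So it is determined by the numbers $\langle x_1,o(\lambda_n)x_1\rangle$ with $n\le4\mu$, and these depend only on $c$ and $\mu$.

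By \cite{DG}, $V_{A_1}=\bigoplus_{m\ge0}\C^{2m+1}\otimes L(1,m^2)$ as a module for $\mathfrak{sl}_2\oplus\Vir$.
The Casimir elements of its space $\C^{2l+1}$ of primary vectors of weight $\mu$ are $\mathfrak{sl}_2$-invariant, so they lie in $V_\omega$.
The previous paragraph therefore applies to this space, and it yields the same function $F$.

The coefficient of $w^{1-2\mu}$ in $F(1,w)$ is $d^{-1}\sum_i\|x_i(\mu-1)x_1\|^2$, and the vectors $x_i(\mu-1)x_1$ have weight one.
For a vector $J$ of weight one, skew symmetry gives
$\langle J,x_i(\mu-1)x_1\rangle=-\langle J_{(0)}x_i,x_1\rangle$.
In $V_{A_1}$ this is non-zero for some $J$ and $i$, since $\C^{2l+1}$ is a non-trivial irreducible $\mathfrak{sl}_2$-module.
So the coefficient is non-zero, and consequently $V^1\neq0$.
\end{proof}

\begin{thm}\label{Tdesign}
Let $V$ be unitary with $c\ge1$ and $\mu\ge3$.
Then $\kappa_{5\mu+1}\notin V_\omega$.
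Hence $V$ is not of class $\Sn^{5\mu+1}$, and $V^\mu$ is not a conformal $(5\mu+1)$-design.
\end{thm}
\begin{proof}
By (V2), either $M(c,\mu)$ is irreducible, or $c=1$ and $\mu$ is a square.
Apply Proposition \ref{Pmain} or \ref{Pone}, and then Lemmas \ref{Lclass} and \ref{Ldesign}.
\end{proof}

\section{Classification of unitary VOAs of class $\Sn^{5\mu+1}$}
It remains to consider $c<1$ and $\mu\le2$, where the argument rests on earlier work.
We use the following results.
\begin{enumerate}[{\rm (K1)}]
\item (\cite{DL2}; see also \cite{KL,Gu}.)
A simple unitary VOA with $0<c<1$ has $c=1-6/m(m+1)$.
It is $L(c,0)$, or the simple current extension in Theorem \ref{Tmain} (1), or one of four exceptional extensions with $m=11,12,29,30$.
The exceptional ones are multiplicity-free over $L(c,0)$, and their quantum dimension over it is $3+\sqrt3$ or $19.47\ldots$.
\item (\cite[Theorem 2.4]{T}, \cite[Remark 3.3 and Theorem 4.3]{MMS}.)
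Let $\mu=1$, $c>0$ and $\kappa_4\in V_\omega$.
Then $d(10-c)=c(5c+22)$.
Hence $c\ne d$, and the Lie algebra $V^1$ is semisimple.
If $V$ is also $C_2$-cofinite, then it is the simple affine VOA of level one of type $A_1$, $A_2$, $G_2$, $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$.
\item (\cite[\S 3.1]{Ma}.)
Let $\mu=2$ and $c\ge1$, and suppose that the Griess algebra has a positive-definite real form.
If $V$ is of class $\Sn^8$, then $c=24$ and $\dim V^2=196884$.
\end{enumerate}

\begin{thm}\label{Tmain}
Let $V\neq V_\omega$ be a simple unitary VOA of central charge $c$ and minimal conformal weight $\mu$.
If $V$ is of class $\Sn^{5\mu+1}$, then one of the following holds:
\begin{enumerate}[{\rm (1)}]
\item $c=1-\frac{6}{m(m+1)}$ with $m\ge5$, $m\equiv1,2\pmod4$, and $V$ is the simple current extension $L(c,0)\oplus L\bigl(c,\frac{(m-1)(m-2)}{4}\bigr)$;
\item $V\cong V_{A_1}$ or $V\cong V_{E_8}$;
\item $\mu=2$, $c=24$ and $\dim V^2=196884$.
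\end{enumerate}
Conversely, the VOAs in {\rm (1)} and {\rm (2)} and the moonshine VOA are of class $\Sn^{5\mu+1}$.
\end{thm}
\begin{proof}
Suppose first that $c<1$.
By (K1) we only have to exclude the exceptional extensions.
An automorphism of such an extension acts by $\pm1$ on each irreducible summand.
If it were non-trivial, its fixed points would form a unitary VOA with the same central charge and half the quantum dimension (\cite{DJX}), and there is none in (K1).
So $\Aut V$ is trivial, and $V$ is not even of class $\Sn^\mu$.

Now let $c\ge1$.
By Theorem \ref{Tdesign}, $\mu\le2$.
If $\mu=2$, then (3) holds by (K3).

Let $\mu=1$.
By (K2), $V^1$ is semisimple, and by unitarity the levels are positive integers.
Hence $V^1$ generates a rational and $C_2$-cofinite affine VOA.
It contains $\omega$, because $\kappa_2=(2d/c)\omega$.
So $V$ is a finite direct sum of irreducible modules for this subVOA, and is $C_2$-cofinite.
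Thus $V$ is one of the eight VOAs in (K2).
Apart from the types $A_1$ and $E_8$, each of them has $c>1$ and a module of positive lowest weight, which Theorem \ref{Thol} forbids.
This gives (2), as was known from \cite{Ho,T}.

For the converse, the VOAs in (1) have an involution whose fixed point subalgebra is $V_\omega$.
The subalgebra of $V_{A_1}$ fixed by all automorphisms is $V_\omega$ as well (\cite{DG}).
Finally, $V_{E_8}$ is of class $\Sn^7$ and $V^\natural$ is of class $\Sn^{11}$ (\cite{Ho,Ma}).
\end{proof}

\begin{cor}\label{Corb}
Let $V\neq V_\omega$ be a simple unitary VOA with $c>1$.
Then $\Aut V$ fixes a non-zero primary vector of positive weight at most $5\mu+3$.
In particular, for $c>1$ the Virasoro VOA $L(c,0)$ is not the fixed point subalgebra of a group acting on a larger simple unitary VOA.
\end{cor}
\begin{proof}
By Theorem \ref{Tdesign} for $\mu\ge3$, and by Theorem \ref{Tgen} for $\mu\le2$, there is an $n\le5\mu+3$ with $\kappa_n\notin V_\omega$.
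For the least such $n$, the vector $\kappa_n-d\lambda_n$ is fixed by $\Aut V$, and it is primary by \eqref{Erec}.
\end{proof}

\begin{rem}
The last assertion of Corollary \ref{Corb} has a precedent for conformal nets.
Carpi \cite{Ca} showed that the Virasoro net has no proper local extension of compact type for a set of central charges which contains the interval $[2,25]$.
\end{rem}

\appendix
\section{Proof of Lemma \ref{Lheavy}}
We first derive a modular differential equation, as in \cite{T,TV}.
Let $Z(v)$ be Zhu's trace function of $v\in V$.
We compose it with the isomorphism from $V$ onto its square bracket structure, so that ordinary modes appear below, and we have $Z(\1)=\Tr_Vq^{L(0)-c/24}$.
Let $G_{2k}$ be the suitably normalized Eisenstein series, and let $D$ be the Serre derivative.
For homogeneous $a,b\in V$, the following identities of formal series hold in every VOA (\cite[\S 4.3]{Zh}, \cite{DLM}):
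\begin{align}
Z(a_{(-2)}b)&=-\sum_{k\ge2}(2k-1)G_{2k}\,Z(a_{(2k-2)}b),\label{EZ1}\\
Z(L(-2)b)&=DZ(b)+\sum_{k\ge2}G_{2k}\,Z(L(2k-2)b).\label{EZ2}
\end{align}
Replace $a$ by $L(-1)^ia$ in \eqref{EZ1}.
This shows that, for $n\ge2$, the series $Z(a_{(-n)}b)$ is a linear combination of the $G_{2k}Z(a_{(2k-n)}b)$ with $k\ge2$, with coefficients that depend only on $n$ and $k$.
Using this for $a=\omega$ together with \eqref{EZ2}, induction on the weight gives
\[
Z(v)=\Bigl(\ep(v)D^j+\sum_{i<j}f_iD^i\Bigr)Z(\1)\qquad(v\in V_\omega^{2j}),
\]
where $f_i$ is a holomorphic modular form of weight $2j-2i$.

By Lemma \ref{Lzero}, there is a $j$ with $\mu+1\le j\le2\mu+1$ and $b_j\ne0$.
Since $2\mu-1-2j\le-3$, the series $Z(\kappa_{2j})$ is a linear combination of the $G_{2k}Z(\kappa_{2j-2k})$ with $k\ge2$.
All these Casimir elements lie in $V_\omega$, and $\ep(\kappa_{2j})\neq0$.
Therefore $Z(\1)$ satisfies a monic modular differential equation of order $j$.

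Suppose now that the weights of the primary vectors of $V$ are bounded.
Then $V$ is a finite sum of irreducible $\Vir$-modules.
By (V3), with $q=e^{2\pi i\tau}$, we have $Z(\1)=E(\tau)/\eta(\tau)$, where $\eta$ is the Dedekind eta function and $E$ is a non-zero entire function of $\tau$.
The solutions of the differential equation form a finite-dimensional space, which is stable under $SL_2(\Z)$.
Apply the substitutions $\tau\mapsto-1/(\tau+n)$ and the transformation law of $\eta$.
It follows that the functions
\[
(\tau+n)^{-1/2}\,E\Bigl(\frac{-1}{\tau+n}\Bigr)\qquad(n\in\Z)
\]
span a finite-dimensional space.
But the $n$-th function continues analytically along every path in $\C\setminus\{-n\}$, and it changes sign around $\tau=-n$.
So these functions are linearly independent, a contradiction.
\qed

\end{document}
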